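\documentclass[english]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Heat kernel estimates for operators with unbounded diffusion
coefficients via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Metafune--Spina bounds for the heat kernel of
$(1+|x|^\alpha)\Delta$ in $\R^N$. It consists of two comparisons with explicit
functions and needs no Nash, Sobolev or Hardy inequality.
\end{abstract}

\section{Introduction and preliminary results}

This paper concerns the heat kernel of
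$$
L=m(x)(1+|x|^\alpha)\Delta
$$
in $\R^N$, where $N\ge3$, $\alpha>0$ and $m$ is locally H\"older continuous with
$m_0=\inf m>0$. We write $L=\rho^{-1}\Delta$ and $d\mu=\rho\,dx$. The semigroup
$T(t)$ generated by $L$ is symmetric in $L^2_\mu$, and $p_\mu$ denotes its kernel
with respect to $\mu$. The kernel with respect to $dy$ is then
$\rho(y)p_\mu(x,y,t)$.

For bounded $m$, Metafune and Spina \cite[Theorems 2.6 and 2.14]{MS} proved that
\begin{equation}\label{A}
p_\mu(x,y,t)\le Ct^{-\frac N2}(1+|x|^\alpha)^{\frac{2-N}4}
(1+|y|^\alpha)^{\frac{2-N}4}
\end{equation}
for $0<\alpha\le4$ and all $t>0$, and that
\begin{equation}\label{B}
p_\mu(x,y,t)\le Ct^{-\beta}(1+|x|)^{2-N}(1+|y|)^{2-N},\qquad
\beta=\begin{cases}\frac{N+\alpha-4}{\alpha-2}& \text{if } 2<\alpha\le4,\\[2pt]
\frac N2&\text{if }\alpha\ge4,\end{cases}
\end{equation}
for $\alpha>2$ and $0<t\le1$. They also showed that the weight in (\ref{B}) is
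comparable to the first eigenfunction of $L$. Their proof uses the theory of
weighted Nash inequalities of Wang \cite{W} and of Bakry, Bolley, Gentil and
Maheux \cite{BBGM}. It verifies three such inequalities by means of Sobolev and
weighted Hardy--Sobolev inequalities, and it requires prior two-sided bounds on
the first eigenfunction. Later kernel bounds for related operators also rest on
Nash inequalities \cite{Bo,CT,DMT} or on logarithmic Sobolev inequalities
\cite{CRT}.

We prove (\ref{A}) and (\ref{B}) by the maximum principle. The function to be
estimated is the tail $\int_t^\infty p_\mu\,d\tau$. It solves the same equation
as the kernel, it decreases in time, and its initial value is the Newtonian
kernel, whatever $\rho$ is. We bound it by the corresponding tail for $\Delta$
plus the Kelvin transform of that tail, giving each term its own time variable.
This yields (\ref{A}), and (\ref{B}) for $\alpha\ge4$, in a single step. One
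explicit supersolution then gives (\ref{B}) for $2<\alpha<4$. The eigenfunction
bounds come out as a consequence. The constants in (\ref{A}) and (\ref{B}) depend
only on $N$, $\alpha$ and $m_0$, and $m$ need not be bounded.

Several ideas behind the argument are known. Time integrals of the heat kernel of
a time-changed Brownian motion are expressed through Brownian bridges by Rhodes
and Vargas \cite{RV}, in a spirit close to Lieb's eigenvalue bound \cite{Li}.
Maillard, Rhodes, Vargas and Zeitouni \cite[Section 4]{MRVZ} pass from such
integrals to pointwise bounds by monotonicity on the diagonal, as we do in
Corollary \ref{diag}. Potentials of solutions and monotonicity in time also
underlie the Green function method for porous medium equations, see \cite{BE},
and doubling a variable in a comparison proof is a classical device \cite{K}. We
have not found Lemma \ref{two}, which is our main tool, in the literature.

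\subsection{The kernel as a limit of Dirichlet kernels}

Let $T_R(t)$ be the semigroup of $L$ in the ball $B(R)$, $R>1$, with Dirichlet
boundary conditions, and let $p_R$ be its kernel with respect to $\mu$. By
construction, $p_R$ increases to the strictly positive kernel $p_\mu$ as
$R\to\infty$, see \cite[Section 4]{MPW}. (The quadratic form method gives the
same semigroup \cite[Proposition 7.4]{MS2}.) It is therefore enough to prove
(\ref{A}) and (\ref{B}) for $p_R$, with constants independent of $R$.

In $B(R)$ the operator $L$ is uniformly elliptic with H\"older coefficients, and
we use only the following classical, qualitative facts, see \cite{F,GT}. For
$f\in C_c(B(R))$, the function $T_R(t)f$ is the classical solution of the
Cauchy--Dirichlet problem with datum $f$. The kernel is nonnegative and
$$
p_R(x,y,t)=\sum_{n\ge1}e^{-\kappa_nt}e_n(x)e_n(y),\qquad
0<\kappa_1\le\kappa_2\le\dots,
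$$
where the $e_n$ are orthonormal Dirichlet eigenfunctions. For $t\ge\eps>0$ the
series converges uniformly and can be differentiated term by term, once in $t$
and twice in $x$. In particular
\begin{equation}\label{cs}
t\mapsto p_R(y,y,t)\ \text{is decreasing},\qquad
p_R(x,y,t)^2\le p_R(x,x,t)\,p_R(y,y,t).
\end{equation}

\subsection{Time integrals of heat kernels}

Let $G(x,y)=c_N|x-y|^{2-N}$ be the Newtonian kernel. Fix $y\in B(R)$ and set
$$
u(x,t)=\int_t^\infty p_R(x,y,\tau)\,d\tau .
$$
By the expansion above, $u$ vanishes for $|x|=R$ and is bounded for $t\ge\eps>0$.
Moreover, for $t>0$,
\begin{equation}\label{u}
\rho u_t=\Delta u,\qquad u_t=-p_R\le0,\qquad u(x,t)\le G(x,y).
\end{equation}
To see the last inequality, note that $v=\int_0^\infty T_R(\tau)f\,d\tau$ solves
$-\Delta v=\rho f$ with zero boundary values. Hence $\int_0^\infty p_R\,d\tau$ is
the Green function of $-\Delta$ in $B(R)$, which is at most $G$.

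Our comparison functions are, for $t\ge0$ and $x,y\ne0$,
$$
\Gamma(x,y,t)=\int_t^\infty(4\pi\tau)^{-\frac N2}
e^{-\frac{|x-y|^2}{4\tau}}\,d\tau,\qquad
\Gamma^*(x,y,t)=(|x||y|)^{2-N}\,\Gamma(x^*,y^*,t),
$$
where $x^*=x/|x|^2$. They are lower semicontinuous with values in $(0,\infty]$,
and smooth for $t>0$. The identities
$$
\Delta\big(|x|^{2-N}v(x^*)\big)=|x|^{-N-2}(\Delta v)(x^*),\qquad
|x^*-y^*|=\frac{|x-y|}{|x||y|}
$$
for the Kelvin transform give
\begin{equation}\label{gamma}
\Gamma_t=\Delta_x\Gamma,\qquad |x|^{-4}\,\Gamma^*_t=\Delta_x\Gamma^*,\qquad
\Gamma(x,y,0)=\Gamma^*(x,y,0)=G(x,y).
\end{equation}

\section{Kernel estimates}

We start with the comparison result on which all the estimates depend.

\begin{lem}\label{two}
Let $a,b\ge0$ and assume that $\rho(x)\le\rho_0(x):=a+b|x|^{-4}$ for all
$x\neq0$. Then, for $x,y\in B(R)\setminus\{0\}$ and $r,s>0$,
$$
\int_{ar+bs}^\infty p_R(x,y,\tau)\,d\tau\le\Gamma(x,y,r)+\Gamma^*(x,y,s).
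$$
\end{lem}
{\sc Proof.} Fix $y$ and $\eps>0$. For $0<|x|\le R$ and $r,s\ge0$ put
$$
w(x,r,s)=\Gamma(x,y,r)+\Gamma^*(x,y,s)+\eps\big(r+s+|x|^{2-N}\big)
-u(x,\eps+ar+bs).
$$
This function is lower semicontinuous and tends to $+\infty$ as
$r+s+|x|^{2-N}\to\infty$, so it has a minimum. Suppose that the minimum is
negative. It is not attained where $|x|=R$, since $u=0$ there. Nor is it attained
where $r=0$ or $s=0$, since there $\Gamma$ or $\Gamma^*$ equals $G$, and $u\le G$.
The minimum point is thus interior, and $w_r=w_s=0$, $\Delta w\ge0$ at that
point. But (\ref{u}) and (\ref{gamma}) give
$$
w_r+|x|^{-4}w_s-\Delta w=\eps(1+|x|^{-4})-(\rho_0-\rho)u_t>0,
$$
a contradiction. Hence $w\ge0$, and we let $\eps\to0$.\qed

\begin{cor}\label{diag}
Under the same assumption, for $y\in B(R)\setminus\{0\}$ and $t>0$,
$$
p_R(y,y,t)\le\frac4{N-2}\,(2\pi t)^{-\frac N2}\rho_0(y)^{\frac{N-2}2}.
$$
\end{cor}
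{\sc Proof.} Take $x=y$, $r=t/\rho_0(y)$ and $s=|y|^{-4}r$. Then $ar+bs=t$, and
both $\Gamma(y,y,r)$ and $\Gamma^*(y,y,s)$ equal
$\frac2{N-2}(4\pi)^{-N/2}r^{1-N/2}$. By (\ref{cs}) and the lemma,
$$
t\,p_R(y,y,2t)\le\int_t^\infty p_R(y,y,\tau)\,d\tau\le
\frac4{N-2}(4\pi)^{-\frac N2}\Big(\frac t{\rho_0(y)}\Big)^{1-\frac N2}.
$$
Now replace $t$ by $t/2$.\qed

\subsection{Estimates of order $t^{-N/2}$}

Put
$$
k=\min\{\alpha,4\},\qquad \sigma=\frac{k(N-2)}4,\qquad
V(x)=\min\{1,|x|^{-\sigma}\}.
$$

\begin{teo}\label{first}
For every $\alpha>0$ there is $C=C(N,m_0)$ such that
\begin{equation}\label{V}
p_R(x,y,t)\le Ct^{-\frac N2}V(x)V(y)
\end{equation}
for all $R>1$, $x,y\in B(R)$ and $t>0$. In particular (\ref{A}) holds for
$0<\alpha\le4$, and (\ref{B}) holds for $\alpha\ge4$.
\end{teo}
{\sc Proof.} We have $m_0\rho(x)\le\min\{1,|x|^{-k}\}$. Given $y\ne0$, we apply
Corollary \ref{diag} with
$$
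m_0\rho_0(x)=1\quad\text{if }|y|\le1,\qquad\quad
m_0\rho_0(x)=|y|^{-k}\Big(1+\frac{|y|^4}{|x|^4}\Big)\quad\text{if }|y|>1.
$$
The second choice is admissible because $z^k\le1+z^4$ for $z=|y|/|x|$. In both
cases $m_0\rho_0(y)\le2\min\{1,|y|^{-k}\}$, so that
$p_R(y,y,t)\le Ct^{-N/2}V(y)^2$. This extends to $y=0$ by continuity, and
(\ref{V}) follows from (\ref{cs}). Finally, $V$ is comparable to
$(1+|x|^\alpha)^{(2-N)/4}$ if $\alpha\le4$ and to $(1+|x|)^{2-N}$ if
$\alpha\ge4$.\qed

\subsection{Intrinsic ultracontractivity}

Let $\psi(x)=(1+|x|)^{2-N}$. When $2<\alpha<4$ the weight $V$ decays more slowly
than $\psi$, but the semigroup removes this difference at the cost of a power of
$t$.

\begin{lem}\label{barrier}
Let $2<\alpha<4$ and $\gamma=\frac{N-2-\sigma}{\alpha-2}$. Then
$T_R(t)V\le Ct^{-\gamma}\psi$ for $0<t\le1$, with $C=C(N,\alpha,m_0)$.
\end{lem}
{\sc Proof.} Put $\delta=\alpha-2$, $c=m_0\delta\sigma$, $z=|x|^{-\delta}$ and
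$$
W(x,t)=|x|^{2-N}(z+ct)^{-\gamma}.
$$
Since $N-2-\delta\gamma=\sigma$, we have $W(x,0)=|x|^{-\sigma}$. For any smooth
function $F$,
$$
|x|^\alpha\Delta\big(|x|^{2-N}F(z)\big)
=\delta|x|^{2-N}\big(\delta zF''(z)+(N-2+\delta)F'(z)\big).
$$
Therefore
$$
|x|^\alpha\Delta W=-\frac{\delta\gamma W}{z+ct}
\Big(N-2+\delta-\delta(\gamma+1)\frac z{z+ct}\Big)
\le-\frac{\delta\gamma\sigma W}{z+ct}=\frac{W_t}{m_0}.
$$
In particular $\Delta W<0$, and so $LW\le m_0|x|^\alpha\Delta W\le W_t$.

Let $f\in C_c(B(R))$ with $0\le f\le V$. Then $T_R(t)f\le1$, while
$(1+c)^\gamma W\ge1$ for $|x|=1$ and $t\le1$. The maximum principle in
$\{1<|x|<R\}\times(0,1]$ gives
$$
T_R(t)f(x)\le(1+c)^\gamma W(x,t)\le(1+c)^\gamma(ct)^{-\gamma}|x|^{2-N}.
$$
For $|x|\le1$ we use $T_R(t)f\le1\le t^{-\gamma}$. Now let $f$ increase to
$V$.\qed

\begin{teo}\label{second}
Estimate (\ref{B}) holds for every $\alpha>2$, all $x,y\in\R^N$ and $0<t\le1$.
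\end{teo}
{\sc Proof.} By Theorem \ref{first} we may assume $2<\alpha<4$. Write
$T_R(3t)=T_R(t)T_R(t)T_R(t)$ and apply (\ref{V}) to the middle factor. By
symmetry and Lemma \ref{barrier},
$$
p_R(x,y,3t)\le Ct^{-\frac N2}\,(T_R(t)V)(x)\,(T_R(t)V)(y)
\le Ct^{-\frac N2-2\gamma}\psi(x)\psi(y)
$$
for $0<t\le1$. It remains to let $R\to\infty$ and to observe that
$$
\frac N2+2\gamma=\frac N2+\frac{(N-2)(4-\alpha)}{2(\alpha-2)}
=\frac{N+\alpha-4}{\alpha-2}.
$$
\qed

\section{Some consequences}

We first put (\ref{B}) in its intrinsic form. Here the constants may depend on
$m$.

\begin{prop}
Let $\alpha>2$. The top of the spectrum of $L$ in $L^2_\mu$ is a simple
eigenvalue $\lambda<0$, with an eigenfunction $\phi$ satisfying
$C_1\psi\le\phi\le C_2\psi$ for some $C_1,C_2>0$. Moreover
$$
p_\mu(x,y,t)\le\begin{cases}Ct^{-\beta}\phi(x)\phi(y)&\text{if }0<t\le1,\\
Ce^{\lambda t}\phi(x)\phi(y)&\text{if }t\ge1.\end{cases}
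$$
\end{prop}
{\sc Proof.} Since $2(N-2)+\alpha>N$, we have $\psi\in L^2_\mu$. By (\ref{B}),
the self-adjoint contraction $T(1)$ is Hilbert--Schmidt. Its kernel is strictly
positive, so by the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS} its norm
$e^\lambda\le1$ is a simple eigenvalue with a strictly positive eigenfunction
$\phi$. Using (\ref{B}) again,
$$
\phi=e^{-\lambda}T(1)\phi\le C\psi\int_{\R^N}\psi\phi\,d\mu=C_2\psi.
$$
By local elliptic regularity $\phi\in C^2$ and $\Delta\phi=\lambda\rho\phi\le0$.
The maximum principle outside $B(1)$ gives
$\phi(x)\ge(\min_{|\xi|\le1}\phi(\xi))\,|x|^{2-N}$ for $|x|\ge1$, whence
$\phi\ge C_1\psi$. A positive harmonic function cannot vanish at infinity, so
$\lambda<0$.

The bound for $t\le1$ is now (\ref{B}). For $t\ge1$ we argue as in \cite{MS}:
$$
p_\mu(\cdot,y,t)=T(t-1)p_\mu(\cdot,y,1)\le C\phi(y)\,T(t-1)\phi
=Ce^{\lambda(t-1)}\phi(y)\,\phi .
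$$
\qed

\begin{os}{\rm
For bounded $m$ the powers of $t$ in (\ref{A}) and (\ref{B}) are optimal, as
observed in \cite{MS}. Here is a direct check. Suppose that
$p_\mu(x,y,t)\le K(t)h(x)h(y)$, where $h$ is one of the two weights. For nonzero
$0\le f\in C_c^\infty(\R^N)$, the spectral theorem and Jensen's inequality give
$$
\|f\|_{L^2_\mu}^2\exp\Big(-t\,\frac{\|\nabla f\|_2^2}{\|f\|_{L^2_\mu}^2}\Big)
\le\int_{\R^N}f\,T(t)f\,d\mu\le K(t)\Big(\int_{\R^N}fh\,d\mu\Big)^2.
$$
Let $t\le1$ and $f(x)=\eta(x/\ell)$, with $\eta$ fixed and supported in
$\{1<|x|<2\}$. The choice $\ell=\sqrt t$ gives $K(t)\ge ct^{-N/2}$. If $\alpha>2$
and $h=\psi$, take $\ell=t^{-1/(\alpha-2)}$. Then $\|f\|^2_{L^2_\mu}$,
$\|\nabla f\|_2^2$ and $\int f\psi\,d\mu$ are comparable to $\ell^{N-\alpha}$,
$\ell^{N-2}$ and $\ell^{2-\alpha}$ respectively, so
$K(t)\ge ct^{-(N+\alpha-4)/(\alpha-2)}$.}
\end{os}

\end{document}
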